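# QCD plasma equilibration from arbitrary initial conditions – a consequence of screening and bremsstrahlung

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thermalization of gluon matter by perturbative QCD (pQCD) interactions has been observed in simulations of selected initial states. Here it is proved for the nonlinear 3+1 dimensional Boltzmann equation behind the parton cascade BAMPS. The equation includes $gg\to gg$ and $gg\leftrightarrow ggg$, a self-consistent mean free path and a self-consistent, infrared regulated Debye mass. At any density and coupling, screening bounds the number of collisions by the energy density and the entropy production. Every initial state of finite energy and entropy therefore has a global solution. Every solution reaches local kinetic and chemical equilibrium, in a space-time average, within a time that does not depend on the size of the system. In a periodic box it approaches the set of global equilibria in $L^1$.

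---

The large elliptic flow measured at RHIC [1] is commonly read as evidence that the produced matter comes close to local equilibrium early. Fochler, El, Xu and Greiner [2] traced this equilibration, and with it flow and jet-quenching, to pQCD bremsstrahlung in the cascade BAMPS [3,4]. Their evidence is a simulation that starts from minijets. Later studies with improved matrix elements [5], with quarks [6] or within effective kinetic theory [7] are numerical too, and start from particular states. To my knowledge it has remained open whether the equation thermalizes every initial state, or even has a solution for it.

Mathematical kinetic theory has not answered this question. For binary collisions of massive particles, large inhomogeneous data have global solutions [8,9] that approach equilibrium [10]. These solve the equation only in a renormalized sense, since the collision integral is not known to be integrable. For massless particles, the recent large-data theory of Ref. [11] is homogeneous and elastic.

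In the following, the equilibration found in Ref. [2] is established for all initial states and all couplings. Screening makes the collision integral integrable, so that no renormalization is needed. Bremsstrahlung then drives the whole distribution to the thermal one with unit fugacity. The compactness strategy follows DiPerna and Lions [8].

The interactions are those of Ref. [4]. Massless gluons with Boltzmann statistics and fixed coupling $\alpha\equiv\alpha_s$ move in a periodic box $X$ of volume $V$ according to

$$(\partial_t+\mathbf v\cdot\nabla)f=\mathcal C[f],\qquad \mathbf v=\mathbf p/p. \tag{1}$$

The cross sections are

$$\frac{d\sigma_{22}}{dq^2}=\frac{9\pi\alpha^2}{(q^2+m^2)^2}\quad(q^2\le s/4),\qquad d\sigma_{23}=\frac{|\mathcal M|^2\,d\Phi_3}{2s\cdot3!},$$

$$|\mathcal M|^2=54(4\pi\alpha)^3\,\frac{s^2q^2}{(q^2+m^2)^2\,k^2\,(l^2+m^2)}\,\Theta(k\Lambda-\cosh y). \tag{2}$$

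Here $q,l,k$ are the moduli of the transverse momenta of the outgoing gluons 3, 4, 5 in the center-of-mass frame, and $y$ is the rapidity of gluon 5. The step function models the Landau-Pomeranchuk-Migdal (LPM) suppression of the Gunion-Bertsch matrix element.

Write $dp=16\,d^3p/(2\pi)^3$ and $v_{12}=s/(2p_1p_2)$. Let $dW$ equal $\frac14dp_1dp_2\,v_{12}\,d\sigma_{22}$ on elastic and $\frac12dp_1dp_2\,v_{12}\,d\sigma_{23}$ on inelastic collisions. For a momentum distribution $g$ put $F=g_1g_2$, and $B=g_3g_4$ or $g_3g_4g_5$, respectively. The collision term and the entropy production are

$$\int\varphi\,\mathcal C[g]\,dp=\int(F-B)\Big(\sum_{\rm out}\varphi-\sum_{\rm in}\varphi\Big)dW,\qquad D=\int(F-B)\ln\frac FB\,dW .$$

The numbers of collisions per space-time volume are

$$N_{22}=\int_{\rm el}(F+B)\,dW,\qquad N_{23}=\int_{\rm inel}F\,dW,\qquad N_{32}=\int_{\rm inel}B\,dW .$$

Let $n$ and $\epsilon$ be the number and energy density, and $n_0=(n^2-|\int\mathbf v g\,dp|^2)^{1/2}$ the comoving density. The Debye mass and the mean free path are fixed locally by

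$$m^2=3\pi\alpha\int\frac{g}{p_*}\,dp,\qquad \Lambda\,\Gamma=n_0,\qquad \Gamma=2N_{22}+2N_{23}+3N_{32}, \tag{3}$$

where $p_*=\max(p,\mu)$. Since $\Lambda\Gamma$ increases strictly with $\Lambda$, there is at most one solution $\Lambda\in(0,\infty)$. A distribution is called *admissible* if this solution exists or if $g=0$.

The model departs from Ref. [4] in two ways. The interactions are not stopped at low density. Also, the Debye integral carries an arbitrarily small regulator $\mu>0$, without which energy and entropy would not bound $m$.

The first result limits the collision rates in every state, however dense or anisotropic. Let $\epsilon_*=\int p_*g\,dp$. Constants $C$ depend only on $\alpha$ and $\mu$.

**Result 1.** *Every admissible $g\ne0$ satisfies*

$$R_{22}\equiv\frac{2N_{22}}n\le3\alpha\,\frac{\epsilon_*}n,\qquad R_{23}\equiv\frac{2N_{23}}n\le\Big(\frac{24\alpha^2}\pi\Big)^{1/3}\frac{\epsilon_*}n,\qquad \Gamma\le C(\epsilon_*+D). \tag{4}$$

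*These bounds also hold for $\mu=0$.*

The starting point is the Cauchy-Schwarz inequality

$$n^2\le\frac{\epsilon_*\,m^2}{3\pi\alpha}. \tag{5}$$

As $\sigma_{22}\le9\pi\alpha^2/m^2$ and $\int g_1g_2v_{12}\,dp_1dp_2\le n^2$, the first bound follows.

Transverse momentum conservation gives $\max(q,l)\ge k/2$, so that

$$|\mathcal M|^2\le216(4\pi\alpha)^3\,\frac{s^2\,\Theta(k\Lambda-\cosh y)}{k^4\,[\min(q,l)^2+m^2]}. \tag{6}$$

Integrating out any two outgoing gluons gives at most the two-body phase space $1/8\pi$. Hence

$$\int d\Phi_3\,\frac{\Theta}{k^4}\le\frac1{128\pi^4}\int dy\,\frac{\pi\Lambda^2}{\cosh^2y}=\frac{\Lambda^2}{64\pi^3}.$$

The cross section calculated from the majorant (6) therefore obeys

$$\sigma_{23}\le18\alpha^3\frac{s\Lambda^2}{m^2},\qquad \sigma_{23}^Q\le C\,\frac{s\Lambda^4Q^2}{m^2},\qquad \lim_{s\to\infty}\frac{\sigma_{23}}s=0. \tag{7}$$

In the second inequality, $\sigma_{23}^Q$ counts only collisions in which some outgoing gluon has momentum below $Q$ in the box frame. It follows from $k\ge1/\Lambda$ and $\int_{p\le Q}d^3p/p=2\pi Q^2$. The limit follows by dominated convergence, because at fixed $k$ and $y$ one has $\min(q,l)\to\infty$ for almost every direction of the remaining pair.

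Now $v_{12}s\le4p_1p_2v_{12}$, and $\int g_1g_2\,p_1p_2v_{12}\,dp_1dp_2\le\epsilon^2$. With (5) and (7),

$$R_{23}\le\frac{72\alpha^3\Lambda^2\epsilon^2}{n\,m^2}\le\frac{24}\pi\alpha^2\Lambda^2\Big(\frac{\epsilon_*}n\Big)^3 .$$

Self-consistency requires $\Lambda\le1/R_{23}$, which gives the second bound. The back reaction is controlled by Arkeryd's inequality [12],

$$B\le KF+\frac{(F-B)\ln(F/B)}{\ln K},\qquad K>1, \tag{8}$$

which is checked by treating the cases $B\le KF$ and $B>KF$ separately. This proves the third bound.

For $\alpha=0.3$, both $R_{22}$ and $R_{23}$ are thus at most $0.9$ times the mean gluon energy. The estimate $m\sim n/\sqrt\epsilon$ appears in Ref. [4], and Zhang [13] observed the resulting density-independent scaling of elastic evolution. Result 1 turns these observations into inequalities and extends them to bremsstrahlung.

From here on $\mu=1$. A sharper bound holds for the part $\Gamma^Q$ of $\int(F+B)\,dW$ in which some participant is *soft*, meaning $p\le Q$, with $Q\ge1$. For every $\delta>0$,

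$$\Gamma^Q\le C_{\delta,Q}\,n+\delta\,(\epsilon_*+D). \tag{9}$$

To see this, fix a length $\lambda$. If $\Lambda\ge\lambda$, then $\Gamma^Q\le n/\lambda$. If $\Lambda<\lambda$, note that the density of soft gluons is at most $CQm^2$. Collisions of a soft incoming gluon then number at most $CQn$ for $2\to2$ and $CQ^2\lambda^2\epsilon$ for $2\to3$. The number $N'$ of $2\to3$ collisions with a soft outgoing gluon satisfies both

$$N'\le CQ^2\Lambda^4\epsilon_*^3/n^2\qquad\text{and}\qquad N'\le n/\Lambda .$$

Multiplying the first inequality by the square of the second gives $N'\le C(Q\lambda)^{2/3}\epsilon_*$. Every other collision counted in $\Gamma^Q$ is the reverse of one of these and is bounded by (8). Choosing $K$ large and then $\lambda$ small proves (9).

These estimates allow the full 3+1 dimensional problem to be solved. Let $h(g)=\int g(1-\ln g)\,dp$, and let $E=\int\epsilon\,dx$ and $S=\int h\,dx$ be the total energy and entropy. A *solution* is a nonnegative $f\in C([0,\infty);L^1)$ with the following properties. It is admissible at almost every $(t,\mathbf x)$, its $\Gamma$ is locally integrable, it satisfies (1) in the sense of distributions, and

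$$E(t)\le E_0,\qquad S(t)\ge S_0+\int_0^t\!\!\int D\,dx\,dt'. \tag{10}$$

Put $b(g)=n+\epsilon+\int g|\ln g|\,dp$. The pointwise bounds

$$g\max(-\ln g,0)\le pg+Ce^{-p/2},\qquad g\le\tfrac12g|\ln g|+pg+C\,\Theta(1-p)$$

give $b\le11\epsilon-3h+C$. Every solution therefore obeys

$$\int b\,dx+3\int_0^t\!\!\int D\,dx\,dt'\le Vb_0,\qquad b_0=\frac{11E_0-3S_0}V+C. \tag{11}$$

By the Dunford-Pettis theorem, a bound on $b$ implies weak compactness in $L^1$.

**Result 2.** *Every $f_0\ge0$ with $\iint(1+p+|\ln f_0|)f_0\,dp\,dx<\infty$ is the initial value of a solution.*

The solution is obtained from truncated equations, labelled by an integer $j\ge8$. Let $A_j=\{1/j\le p\le j\}$, and make the following changes.

- Evaluate the collision term on $g=\min(f,j)$, restricted to $A_j$, and keep only collisions with all momenta in $A_j$.
- Replace $\Theta(z)$ by $\min(1,j\max(z,0))$.
- Add $1/j$ to $n$ and to $\epsilon_*$, and $3\pi\alpha/j$ to $m^2$.
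- Fix $\Lambda$ by $\Lambda(\Gamma+1/j)=n_0$.

The inequalities (5) and $\Lambda\Gamma\le n$ survive these changes. Hence (4) and (9) hold uniformly in $j$.

At fixed $j$, both $m$ and $\Lambda$ stay in compact subsets of $(0,\infty)$. The function $\Lambda(\Gamma+1/j)$ has slope at least $1/j$, so $\Lambda$ depends Lipschitz continuously on $f\in L^1(dp)$. The truncated collision term $\mathcal C_j$ is therefore bounded and globally Lipschitz, and $\mathcal C_j\ge-c_jf$ for some constant $c_j$. Picard iteration along straight lines gives a global solution $f_j\ge e^{-c_jt-p}/j$ with initial value $f_0+e^{-p}/j$. It conserves energy locally.

The concave functional

$$S_j=\iint\big[\min(f,j)-f\ln\min(f,j)\big]\,dp\,dx$$

satisfies $dS_j/dt=\int D_j\,dx$. The derivation of (11) applies with $\ln f$ replaced by $\ln\min(f,j)$. Thus a subsequence of $f_j$ converges weakly in $L^1$ to some $f$ on every bounded time interval, and the truncations $g_j$ satisfy $f_j-g_j\to0$ strongly. The limit of the nonlinear terms is identified point by point in space-time with the following lemma.

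**Lemma 1.** *Let momentum distributions $g_j$, supported in $A_j$, converge weakly in $L^1(dp)$ to $g$, with $b(g_j)+D_j\le L$. Then $g$ is admissible and $D[g]\le\liminf D_j$. Moreover $\int\varphi\,\mathcal C_j\,dp\to\int\varphi\,\mathcal C[g]\,dp$ for bounded $\varphi$ of compact support.*

For $g=0$ this follows from (9). Otherwise $n$, $n_0$ and $m$ converge to their positive values for $g$. The $\Gamma_j$ are bounded above by (4) and bounded away from zero by the elastic term. So $\Lambda_j\to\Lambda\in(0,\infty)$ along a subsequence. The kernels then converge almost everywhere. They are dominated by the elastic kernel and the majorant (6), taken at $m/2$ and $2\Lambda$.

Let $\Omega_r$ be the set of collisions with all momenta in $A_r$. On $\Omega_r$ the dominating measure has bounded densities with respect to the incoming momenta and with respect to the outgoing momenta. In the inelastic case this is also true for the triple $(p_1,p_2,p_3)$. For the two triples the reason is that the remaining pair contributes the constant two-body phase space. Products of weakly convergent functions of independent variables converge weakly. For every bounded function $\psi$ of the collision one therefore has

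$$\int\psi F_j\,dW_j\to\int\psi F\,dW,\qquad \int\psi B_j\,dW_j\to\int\psi B\,dW, \tag{12}$$

at first with all integrals restricted to $\Omega_r$.

The restriction can be removed. By (7), the dominating $v_{12}\sigma$ is at most $C'+\delta\,p_1p_2$ for any $\delta>0$ and a suitable $C'$. The part of it that comes from outside $\Omega_r$ tends to zero pointwise as $r\to\infty$. Uniform integrability of $g_j$ and the energy bound then make $\int F_j\,dW_j$ uniformly small outside $\Omega_r$. By (8) the same holds for $\int B_j\,dW_j$. This proves (12).

Equation (12) gives the convergence of the collision term and the relation $\Lambda\Gamma=n_0$. So $g$ is admissible and the limit does not depend on the subsequence. Finally, $(F-B)\ln(F/B)$ is convex and homogeneous of degree one. Hence $D$ is a supremum of expressions $\int(\psi F+\psi'B)\,dW$ with bounded $\psi,\psi'$, and (12) makes it lower semicontinuous. The lemma is proved.

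Compactness in space-time comes from the averaging theorem of Golse, Lions, Perthame and Sentis [14]. Consider functions $\rho_j(t,\mathbf x,\mathbf v)$ with $\mathbf v\in S^2$, and let $\mathcal T=\partial_t+\mathbf v\cdot\nabla$. The theorem states that if $\rho_j$ and $\mathcal T\rho_j$ are bounded in $L^1$ and uniformly integrable, then the averages over $S^2$ are relatively compact in $L^1_{\rm loc}$. Boundedness of $\mathcal T\rho_j$ alone suffices [15], since replacing $\rho_j$ by $\kappa(\kappa+\mathcal T)^{-1}\rho_j$ changes it only by $O(1/\kappa)$ in $L^1$.

By (4) and (11), $\mathcal C_j$ is bounded in $L^1$. Apply the theorem to $\rho_j=\int\varphi f_j\,p^2\,{\rm d}p$, integrated over the modulus $p$ only, for a countable dense set of test functions $\varphi(\mathbf p)$. Along a subsequence, $g_j(t,\mathbf x,\cdot)\to f(t,\mathbf x,\cdot)$ as distributions at almost every $(t,\mathbf x)$.

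At such a point, Lemma 1 applies to every subsequence on which $b+D_j$ is bounded. By Fatou's lemma such subsequences exist almost everywhere, so $f$ is admissible. On a bounded time interval, the set where $b+D_j>L$ has measure $O(1/L)$ uniformly in $j$. Hence

$$\int\varphi\,\mathcal C_j\,dp\to\int\varphi\,\mathcal C[f]\,dp$$

in measure. By (9) these functions are uniformly integrable, so they converge in $L^1$, and $f$ solves (1).

Lemma 1 also gives $D[f]\le\liminf\,(D_j+\delta\,b(g_j))$ pointwise for every $\delta>0$. Fatou's lemma and $\delta\to0$ yield $\iint D[f]\le\liminf\iint D_j$. By (4), $\Gamma[f]$ is then locally integrable, and Duhamel's formula makes $f$ continuous in $L^1$.

By (9), the $f_j(t)$ are weakly equicontinuous in time, so they converge weakly at every $t$. The energy is weakly lower semicontinuous. For $j\ge r$ one has $S\le S_j\le S_r$. The concave functional $S_r$ is weakly upper semicontinuous at bounded energy and decreases to $S$ as $r\to\infty$. This gives (10) and completes the proof of Result 2.

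Equilibration is a property of all solutions, however they are constructed. Let $\mathcal E$ consist of the vacuum and the distributions $f_\beta=e^{-\beta\cdot p}$, with $\beta^\nu=U^\nu/T$ for a flow velocity $U^\nu$ and a temperature $T$. The quantity

$$d(g)=\inf_{g'\in\mathcal E}\int|g-g'|\,dp$$

measures the local distance from kinetic and chemical equilibrium.

**Result 3.** *For every $\delta>0$ there is a constant $C_\delta$, depending only on $\delta$, $\alpha$ and $\mu$, such that every solution satisfies*

$$\frac1{tV}\int_0^t\!\!\int d(f)\,dx\,dt'\le\delta\,(1+b_0)+\frac{C_\delta\,b_0}{t}. \tag{13}$$

The proof rests on the following lemma.

**Lemma 2.** *If admissible $g_i$ satisfy $b(g_i)\le L$ and $D[g_i]\to0$, then a subsequence converges strongly in $L^1(dp)$ to an element of $\mathcal E$.*

Pass to a subsequence with $g_i\to g$ weakly in $L^1$ and $u_i=\sqrt{g_i}\to u$ weakly in $L^2$. By convexity, $g\ge u^2$. If $g=0$, the convergence is already strong. Otherwise $u\ne0$ by uniform integrability, $m_i\to m>0$, and (4) gives $\Lambda_i\ge\Lambda_->0$.

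Let $dW_-$ be built with $\Lambda_-$ and the smallest kernel for screening masses between $m/2$ and $2m$. Since $(F-B)\ln(F/B)\ge4(\sqrt F-\sqrt B)^2$,

$$Z_i=\sqrt{F_i}-\sqrt{B_i}\to0\quad\text{in }L^2(dW_-). \tag{14}$$

Taking weak limits on each $\Omega_r$ gives $u(p_1)u(p_2)=u(p_3)u(p_4)$ for almost all elastic collisions. In the same way, $u(p_1)u(p_2)=u(p_3)u(p_4)u(p_5)$ for $dW_-$-almost all inelastic collisions.

The elastic relation says that $u(p_1)u(p_2)$ depends only on the total four-momentum $P$. With the weight $u(p_1)u(p_2)\,d^3p_1d^3p_2/(p_1p_2)$, the relative momentum is then isotropic in the center-of-mass frame. For lightlike $w$, the mean of $[w\cdot(p_1-p_2)]^2$ at given $P$ is thus $(w\cdot P)^2/3$. In terms of $\mathcal L(\beta)=\int u\,e^{-\beta\cdot p}\,d^3p/p$, with primes denoting derivatives along $w$, this reads

$$\mathcal L\mathcal L''-\mathcal L'^2=\tfrac13(\mathcal L\mathcal L''+\mathcal L'^2),\qquad\text{that is,}\qquad(1/\mathcal L)''=0 .$$

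The Hessian of $1/\mathcal L$ is therefore a multiple of the metric. The factor is constant because third derivatives are symmetric. So $1/\mathcal L=a\beta^2+2c\cdot\beta+c_0$, and masslessness, $\Box\mathcal L=0$, gives $c^2=ac_0$. The case $a=0$ is impossible, since $\mathcal L$ is strictly convex in every direction. Hence

$$\mathcal L=\frac1{a(\beta+c/a)^2},$$

which is the transform of $u=z\,e^{-(c/a)\cdot p}$ with a constant $z>0$. Square integrability makes $c/a$ future timelike. The inelastic relation gives $z^2=z^3$, so $z=1$ and $u^2\in\mathcal E$.

Bremsstrahlung also excludes any remaining oscillation of $g_i$. Multiply $Z_i$ by $(u_i-u)(p_3)$ and integrate over the inelastic part of $\Omega_r$. By (14) the integral tends to zero. The term with $\sqrt{F_i}$ tends to zero separately. It is a product of weakly convergent factors in the three independent variables $p_1,p_2,p_3$, and the last factor has limit zero. The term with $\sqrt{B_i}$ involves the independent variables $p_3,p_4,p_5$, and its limit gives

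$$\int_{\Omega_r}(g-u^2)(p_3)\,u(p_4)\,u(p_5)\,dW_-=0 .$$

Every $\mathbf p_3\neq0$ takes part in an open set of allowed collisions. For example, take $\mathbf p_4$ and $\mathbf p_5$ large, nearly opposite and nearly transverse to the collision axis. Since $u>0$ and $g\ge u^2$, it follows that $g=u^2$ almost everywhere. Then $\|u_i\|_2\to\|u\|_2$, so $u_i\to u$ strongly in $L^2$ and $g_i\to g$ strongly in $L^1$. This proves the lemma. Unlike the argument for binary collisions [10], it needs no regularity estimate for the gain term.

To obtain (13), split the integral for $n$ into the regions $p>Q$, $g>K$ and the rest. This gives $n\le\frac\delta2b+C_\delta$. So for $b$ above some $L$ one has $d\le n\le\delta b$. For $b\le L$, Lemma 2 provides a number $D_0>0$ such that $D<D_0$ implies $d<\delta$. If instead $D\ge D_0$, then $d\le L\le LD/D_0$. In all cases

$$d(g)\le\delta\,(1+b)+C_\delta D .$$

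Integrating this inequality and using (11) proves Result 3.

The initial state enters (13) only through its mean energy and entropy densities. The time needed to reach a given accuracy is therefore bounded by the same number for minijets, for overpopulated states and for any spatial profile with these densities. The bound does not grow with $V$.

This also covers an expanding fireball. The truncated equations conserve energy locally, so the solutions of Result 2 do not spread faster than light. In a box a few times larger than the fireball, the periodicity is not felt for times of the order of its radius. At fixed densities, a sufficiently large fireball thus equilibrates locally, in the sense of (13), long before it disperses.

At late times the matter in the box becomes uniform as well.

**Result 4.** *Every solution satisfies*

$$\lim_{t\to\infty}\ \inf_{g\in\mathcal E}\iint|f(t,\mathbf x,\mathbf p)-g(\mathbf p)|\,dp\,dx=0 .$$

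*Every limit point $g$ obeys $V\epsilon(g)\le E_0$ and $Vh(g)\ge S_0$. In particular it has positive temperature if $S_0>0$.*

Take any sequence $t_i\to\infty$ and set $f_i(t)=f(t_i+t)$. By (11), a subsequence of $f_i(0)$ converges weakly to some $G$, and $\iint D[f_i]\to0$. One has

$$(F-B)^2\le\tfrac12(F+B)(F-B)\ln(F/B).$$

With (4) and the Cauchy-Schwarz inequality, this shows that $\mathcal C[f_i]\to0$ in $L^1$ on bounded time intervals. If $\mathcal S_t$ denotes free streaming, then $f_i(t)-\mathcal S_tf_i(0)\to0$ in $L^1$, and $f_i$ converges weakly to $\mathcal S_tG$.

Now repeat the pointwise argument of Result 2 with Lemma 2 in place of Lemma 1. It shows that $(\mathcal S_tG)(\mathbf x,\cdot)\in\mathcal E$ for almost every $(t,\mathbf x)$. It also shows that $\int|f_i-\mathcal S_tG|\,dp\to0$ in measure, and hence in $L^1$ by uniform integrability. Free streaming is an isometry of $L^1$, so $f_i(0)\to G$ strongly.

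It remains to show that $G$ is uniform. Suppose $G\ne0$, and let $\bar G$ be its spatial mean. By the Riemann-Lebesgue lemma, $\int\varphi\,\mathcal S_tG\,dp\to\int\varphi\,\bar G\,dp$ in $L^1(X)$ as $t\to\infty$, whenever $|\varphi|\le1+p$. At a suitable point and along suitable times, $\bar G$ is therefore a limit of elements of $\mathcal E$ with convergent energy and momentum densities. The limiting densities form a timelike vector, on which $\beta$ depends continuously. So $\bar G\in\mathcal E$.

Every element of $\mathcal E$ has $h=4n$, and free streaming conserves both entropy and particle number. Thus

$$S[G]=4Vn(\bar G)=Vh(\bar G).$$

Strict concavity of $h$ forces $G=\bar G$. The two inequalities follow from (10) by semicontinuity, and Result 4 is proved.

If a solution conserves energy and momentum, and its energy does not escape to infinite momenta as $t\to\infty$, all limit points coincide. It then converges to the one equilibrium fixed by the initial four-momentum.

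The proofs use the inelastic matrix element only through the majorant (6), its smooth dependence on $m$, and its positivity inside the step function. With $\mathbf l=\mathbf q-\mathbf k$, one has

$$\Big[\frac{\mathbf k}{k^2}+\frac{\mathbf l}{l^2+m^2}\Big]^2\le\frac{q^2+m^2}{k^2(l^2+m^2)} .$$

The improved Gunion-Bertsch amplitude of Ref. [5] therefore obeys the same majorant up to a constant at fixed coupling. Inserted into (2), it leaves all four results valid, with other constants.

In summary, the equilibration of gluon matter by $gg\to gg$ and $gg\leftrightarrow ggg$, on which the explanation of elliptic flow in Ref. [2] rests, is not tied to particular initial conditions. Screening and the LPM cutoff bound the collision rates and make the 3+1 dimensional equation solvable for all states of finite energy and entropy. Every solution equilibrates locally on a time scale independent of the system size, and globally in a box.

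Several questions remain open. The constant $C_\delta$ comes from a compactness argument, so the value of about 1 fm/c is still a numerical finding, as are the values of $v_2$ and $R_{AA}$. As in Refs. [8–10], neither uniqueness nor exact energy conservation is proved, and the final temperature is bounded rather than determined. The limit $\mu\to0$, quarks and Bose statistics are not treated.

**References**

[1] STAR Collaboration, Phys. Rev. C 72, 014904 (2005); PHOBOS Collaboration, Phys. Rev. C 72, 051901 (2005).

[2] O. Fochler, A. El, Z. Xu and C. Greiner, *QCD plasma equilibration, elliptic flow and jet-quenching – phenomena of common origin* (2008).

[3] Z. Xu and C. Greiner, Phys. Rev. C 71, 064901 (2005).

[4] Z. Xu and C. Greiner, Phys. Rev. C 76, 024911 (2007).

[5] O. Fochler, J. Uphoff, Z. Xu and C. Greiner, Phys. Rev. D 88, 014018 (2013); J. Uphoff et al., Phys. Rev. Lett. 114, 112301 (2015).

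[6] C. Abdi and C. Nonaka, arXiv:2606.03058.

[7] A. Kurkela and Y. Zhu, Phys. Rev. Lett. 115, 182301 (2015).

[8] R. J. DiPerna and P.-L. Lions, Ann. Math. 130, 321 (1989).

[9] M. Dudyński and M. L. Ekiel-Jeżewska, J. Stat. Phys. 66, 991 (1992).

[10] P.-L. Lions, J. Math. Kyoto Univ. 34, 391 (1994); H. Andréasson, SIAM J. Math. Anal. 27, 1386 (1996).

[11] H. Lee, E. Nungesser, J. Stalker and P. Tod, arXiv:2606.30437.

[12] L. Arkeryd, Arch. Rational Mech. Anal. 86, 85 (1984).

[13] B. Zhang, arXiv:0809.0446.

[14] F. Golse, P.-L. Lions, B. Perthame and R. Sentis, J. Funct. Anal. 76, 110 (1988).

[15] F. Golse and L. Saint-Raymond, C. R. Acad. Sci. Paris, Ser. I 334, 557 (2002).
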